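# A short proof of the phase transition for $L^p$-Carleman spaces, $0<p<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedenmalm and Wennman showed that an $L^p$-Carleman space with a log-convex weight $M$ consists of smooth functions if $\sum(1-p)^n\log M_n<\infty$. If the series diverges and $M$ is "$p$-regular", a function and its derivative become independent. We give a short, self-contained proof based on one greedy recursion and one staircase approximation. It also shows that $p$-regularity is unnecessary.

## 1. The theorem

Fix $0<p<1$ and $\theta\ge0$, and put $q=1-p$. Functions may be real or complex valued. For a positive sequence $M=(M_n)_{n\ge0}$ and $f\in C^\infty(\mathbb R)$, let
$$
\|f\|_M=\sup_{n\ge0}\frac{\|f^{(n)}\|_p}{M_n},\qquad
\tau(f)=\limsup_{n\to\infty}q^n\log\|f^{(n)}\|_\infty .
$$
The test functions are
$$
S_M^\theta=\{f\in C^\infty(\mathbb R):\ \|f\|_M<\infty,\ \tau(f)\le\theta\}.
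$$
The condition $\tau(f)\le\theta$ is called *tameness*. Note that $\|\cdot\|_M^p$ is subadditive, $\tau(f+g)\le\max(\tau(f),\tau(g))$, and $\tau(f')=\tau(f)/q$.

The *$L^p$-Carleman space* $W_M^\theta$ is the completion of $S_M^\theta$. The map $f\mapsto f^{(n)}$ extends by continuity to $\pi_n:W_M^\theta\to L^p$. Write $M'=(M_{n+1})_{n\ge0}$.

We assume only that
$$
\inf_n M_{n+1}/M_n>0. \tag{1}
$$
Every log-convex sequence satisfies (1). Since (1) gives $\log M_n\ge-C(n+1)$, the sum
$$
\kappa=\sum_{n\ge1}q^n\log M_n
$$
is well defined in $(-\infty,\infty]$.

**Theorem.** *Assume (1).*

**(A)** *If $\kappa<\infty$, then $W_M^\theta=S_M^\theta$. In particular, every $\pi_nf$ is smooth, $(\pi_nf)'=\pi_{n+1}f$, and $\pi_0$ is injective.*

**(B)** *If $\kappa=\infty$, then $f\mapsto(f,f')$ extends to an isometric isomorphism*
$$
W_M^\theta\cong L^p(\mathbb R)\oplus W_{M'}^{\theta/q},
$$
*where the sum has the quasinorm $\max(\|u\|_p/M_0,\|g\|_{M'})$. In particular, $\pi_0$ is onto $L^p$.*

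The hypotheses of (B) pass from $M$ to $M'$, so (B) can be iterated.

### Previous results

Peetre [P], following an example of Douady, proved the analogue of (B) for Sobolev spaces of finite order. For $\theta=0$, the smooth embedding in (A) appears in Behm–Wennman [BW], where the key estimate is credited to Hedenmalm. A version of (B) for $\theta=0$ and regular weights appears in Wennman [W1].

The strongest result I know is the main theorem of Hedenmalm and Wennman [HW]. It gives (A) for log-convex $M$. It gives (B) for log-convex $M$ that are *$p$-regular*, meaning that either

* $\liminf q^n\log M_n>0$, or
* $q^n\log M_n\to0$ and $\liminf \log M_n/(n\log n)>1$.

They ask whether the regularity assumptions can be relaxed. I know of no later simplification. Their separate results on quasianalyticity and on the dependence on $\theta$ are not treated here.

### What is new

The known proof of (A) is already short, and we reproduce it in §2. The new proof is that of (B).

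1. **Simpler mollifiers.** In [HW] these require a case distinction, a regular minorant of $M$, truncated infinite products and several auxiliary parameters. We take each convolution width as large as the desired estimate allows. This recursion is used in [HW] for finitely many derivatives. The new observation is that, continued forever, it is *automatically tame* when $\kappa=\infty$.

2. **No lifting operators.** The two lifts $\beta$ and $\gamma$ of [HW] are replaced by a single approximation.

3. **No regularity.** This answers the question of [HW] for (B). For example, let $\log M_n=\sum_kq^{-n_k}(n-n_k)_+$ with $n_k$ increasing fast enough. This weight is log-convex and has $\kappa=\infty$, but it is not $p$-regular.

The proof also supplies a step missing from the arXiv version of [HW], which is the version I compare with. The construction of $\gamma$ there uses a correction $\sum_n\lambda_n(\Phi_{n,1}-\Phi_{n,2})$ to a test function $g$, and its tameness is not checked. The bumps $\Phi_{n,i}$ have mass one and shrinking supports, while $\lambda_n\to\int g$ as $n\to+\infty$. So the correction is unbounded when $\int g\neq0$. Sections 3 and 4 below replace the mollifiers and both lifts, and §5 proves the required tameness.

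I borrow three further ideas. Infinite convolutions of boxes are classical [H, Theorem 1.3.5]. Subtracting a staircase from a primitive goes back to Douady's sawtooth and is used in [HW]. The reduction to dense range is noted in [W2]. No result from these sources is assumed.

## 2. Proof of (A)

Let $f\in S_M^\theta$. Since $f^{(n)}\in L^p$, we have $\inf|f^{(n)}|=0$. Hence
$$
\|f^{(n)}\|_\infty\le\int|f^{(n+1)}|\le\|f^{(n+1)}\|_p^p\,\|f^{(n+1)}\|_\infty^q. \tag{2}
$$
Tameness makes all high derivatives bounded. So, whatever the value of $\kappa$, (2) shows that all derivatives of a test function are bounded.

Suppose $\kappa<\infty$ and $\|f\|_M\le1$. Iterating (2) gives
$$
q^n\log\|f^{(n)}\|_\infty\le\theta+p\sum_{k\ge n}q^k\log M_{k+1}.
$$
By homogeneity, $\|f^{(n)}\|_\infty\le B_n\|f\|_M$ on $S_M^\theta$, where $q^n\log B_n\to\theta$.

A Cauchy sequence $(f_j)$ in $S_M^\theta$ therefore converges uniformly, with each derivative, to a smooth $f$. The limit satisfies $\|f^{(n)}\|_\infty\le CB_n$, so $\tau(f)\le\theta$. By Fatou's lemma,
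$$
\|f-f_j\|_M\le\liminf_k\|f_k-f_j\|_M\to0\qquad(j\to\infty).
$$
Thus $S_M^\theta$ is complete. ∎

## 3. Greedy steps

From now on $\kappa=\infty$. The dilation $f\mapsto f(A\,\cdot)$ preserves $\tau$ and multiplies $\|f^{(n)}\|_p$ by $A^{n-1/p}$. So replacing $M_n$ by $CA^nM_n$ changes neither the hypotheses nor the conclusion of (B). By (1), taking $A$ large and then $C$ small, we may assume that
$$
w_n:=2^{-n}M_n^p\ \text{ is nondecreasing},\qquad w_1\le w_1^p\le\tfrac14 .
$$

For $0<\ell\le1$, define widths $a_n=a_n(\ell)$ and their products $P_n=a_1\cdots a_n$, with $P_0=1$, by
$$
a_1=(\ell w_1)^{1/q},\qquad
a_n=\min\Big\{\tfrac12a_{n-1},\ (\ell w_nP_{n-1}^p)^{1/q}\Big\}\quad(n\ge2). \tag{3}
$$
Then $a_n^p\le1/4$ and $a_n\le a_n^q\le\ell/4$. Also
$$
a_n^q\le\ell w_nP_{n-1}^p,\qquad\text{equivalently}\qquad a_n\le\ell w_nP_n^p. \tag{4}
$$
Call $n$ *tight* if equality holds in (4). Otherwise $a_n=a_{n-1}/2$. By induction, each $a_n(\ell)$ is nondecreasing in $\ell$.

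**Lemma 1.** *The numbers $\alpha_n=q^n\log(1/a_n)$ decrease to $0$. Consequently $q^n\log(1/P_n)\to0$.*

*Proof.* We have $(a_n/2)^q\ge a_n$ because $a_n^p\le1/4$, and $\ell w_{n+1}P_n^p\ge a_n$ by (4). Hence $a_{n+1}^q\ge a_n$, which says that $\alpha_{n+1}\le\alpha_n$. Let $\alpha\ge0$ be the limit.

Suppose $\alpha>0$. Then
$$
q^n\log(a_{n-1}/a_n)=\alpha_n-q\alpha_{n-1}\to p\alpha>0,
$$
so all large $n$ are tight. For these $n$ we have $P_n^q=\ell w_nP_{n-1}$, that is,
$$
q^n\log P_n-q^{n-1}\log P_{n-1}=q^{n-1}\log(\ell w_n).
$$
The right sides sum to $+\infty$ because $\kappa=\infty$. This contradicts $P_n\le1$.

So $\alpha=0$, and $q^n\log(1/P_n)=\sum_{k\le n}q^{n-k}\alpha_k\to0$. ∎

**Lemma 2.** *There is a smooth nondecreasing function $\sigma_\ell$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\ell,\infty)$, such that for $n\ge1$*
$$
\|\sigma_\ell^{(n)}\|_\infty\le 2^n/P_n(\ell),\qquad \|\sigma_\ell^{(n)}\|_p^p\le\ell M_n^p .
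$$

*Proof.* Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. Let $\phi_k$ be the distribution function of $\sum_{j\ge k}a_jU_j$, a sum with values in $[0,2a_k]$. Then $\phi_k(x)=a_k^{-1}\int_{x-a_k}^x\phi_{k+1}$. So all $\phi_k$ are smooth, and
$$
\phi_k'(x)=\frac{\phi_{k+1}(x)-\phi_{k+1}(x-a_k)}{a_k}.
$$
Put $\sigma_\ell=\phi_1$. Then $\sigma_\ell^{(n)}$ is a signed sum of $2^{n-1}$ translates of $\phi_n'/P_{n-1}$. Each is bounded by $1/P_n$ and supported in an interval of length $2a_n$. This gives the first bound. By (4), it also gives $\|\sigma_\ell^{(n)}\|_p^p\le2^na_nP_n^{-p}\le\ell M_n^p$. ∎

## 4. Proof of (B): the staircase

The map $f\mapsto(f,f')$ is an isometry on test functions, so its extension is an isometry with closed range. It suffices to approximate every pair $(u,g)$ with $u\in C_c(\mathbb R)$ and $g\in S_{M'}^{\theta/q}$, since these pairs are dense.

Let $G$ be a primitive of $g$, so that $\tau(G)\le\theta$, and put $F=G-u$. Given $\varepsilon>0$, we construct a smooth $H$ with
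$$
\|F-H\|_p^p\le\varepsilon,\qquad \|H'\|_{M'}^p\le\varepsilon,\qquad \tau(H)\le\theta. \tag{5}
$$
This proves (B). Indeed, $f=G-H$ satisfies $f-u=F-H$ and $f'-g=-H'$. So $f\in S_M^\theta$, and $(f,f')\to(u,g)$ as $\varepsilon\to0$.

**An error budget.** Since $4^nw_n=2^nM_n^p$, the function
$$
\rho_0=\sum_{n\ge1}\frac{|G^{(n)}|^p}{4^nw_n}
$$
is integrable. Choose $R_1<R_2<\cdots$ with $\operatorname{supp}u\subset[-R_1,R_1]$ and $\int_{|x|>R_k}\rho_0\le2^{-k-1}\varepsilon$. Put
$$
\rho=\tfrac{\varepsilon}{4}e^{-|x|}+\rho_0\sum_{k\ge1}1_{\{|x|>R_k\}}.
$$
Then $\int\rho\le\varepsilon$, and $\rho\ge k\rho_0$ for $|x|>R_k$.

**The partition.** Write $\operatorname{osc}_IF=\max_{x,y\in I}|F(x)-F(y)|$. Starting at $0$, lay down consecutive intervals in both directions. Let each interval $I$ grow until its length reaches $1$ or $(\operatorname{osc}_IF)^p$ first equals the mean of $\rho$ over $I$.

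On a bounded set, $F$ is uniformly continuous and $\rho$ is bounded away from zero, so the lengths are bounded away from zero there. We obtain a locally finite partition of $\mathbb R$ into intervals $I_j=[x_j,x_{j+1}]$, $j\in\mathbb Z$. Their lengths $\ell_j\le1$ and oscillations $c_j=\operatorname{osc}_{I_j}F$ satisfy
$$
\ell_jc_j^p\le\int_{I_j}\rho,\qquad\text{with equality if }\ell_j<1. \tag{6}
$$

**The staircase.** For $x\in I_j$, define
$$
H(x)=F(x_j)+\big(F(x_{j+1})-F(x_j)\big)\,\sigma_{\ell_j}(x-x_j).
$$
The pieces join smoothly. On $I_j$, the value $H(x)$ is a convex combination of $F(x_j)$ and $F(x_{j+1})$, so $|F-H|\le c_j$. By (6) and Lemma 2,
$$
\|F-H\|_p^p\le\sum_j\ell_jc_j^p\le\varepsilon,\qquad
\|H^{(n)}\|_p^p\le\sum_jc_j^p\ell_jM_n^p\le\varepsilon M_n^p\quad(n\ge1).
$$
These are the first two conditions in (5).

## 5. The staircase is tame

Each step is tame by Lemma 1, but we need a bound that is uniform over short intervals. The next lemma provides one. It says that a function with the same oscillation as a greedy step, and with small $L^p$ derivatives, has derivatives essentially as large as those of the step. The mean value argument in its proof is the usual one for Landau's inequality.

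**Lemma 3.** *For every $\delta>0$ there is $\eta\in(0,1)$ with the following property. Let $G$ be smooth on a compact interval $I$ of length $\ell\le\eta$, let $c=\operatorname{osc}_IG>0$, and suppose that*
$$
\int_I|G^{(n)}|^p\le\eta\,4^nw_n\,\ell c^p\qquad(n\ge1). \tag{7}
$$
*Then, with $s_k=\max_I|G^{(k)}|$,*
$$
\frac{c}{P_n(\ell)}\le\exp(\delta q^{-n}/p^2)\max_{1\le k\le n}s_k\qquad(n\ge1).
$$

*Proof.* **Constants.** Choose $N\ge1$ with $\sum_{n>N}q^{n-1}\log(16^n)\le\delta$. Always taking the second option in (3) would give widths $C_n\ell^{q^{-n}}$, with $C_n$ independent of $\ell$. Their consecutive ratios tend to $0$ with $\ell$. So we can choose $\eta\le16^{-N}$ such that $1,\dots,N$ are tight whenever $\ell\le\eta$.

Put $K_n=1$ for $n\le N$ and $K_n=16^n$ for $n>N$, so that $2\eta4^n\le K_n$. Define $r_0=1$ and $r_n^q=K_nr_{n-1}$. Then
$$
1\le r_n\le\exp(\delta q^{-n}),\qquad (r_1\cdots r_n)^p\le r_n. \tag{8}
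$$
The first assertion follows from $q^n\log r_n=\sum_{k\le n}q^{k-1}\log K_k$, and the second from $r_k^p\le r_k/r_{k-1}$.

Let $m\ge1$ be the first index with $p\alpha_m\le\delta$. By Lemma 1 and (8),
$$
r_na_n\le a_n^q\le\ell/4\quad(n<m),\qquad
1/a_n\le\exp(\delta q^{-n}/p)\quad(n\ge m). \tag{9}
$$

**Comparison.** Subtracting a constant from $G$ and dividing by $c$, we may assume that $c=1$ and $|G|\le1$ on $I$. Set $s_0=1$. We prove by induction that
$$
s_n>0\quad\text{and}\quad b_n:=s_{n-1}/s_n\le r_na_n\qquad(1\le n\le m). \tag{10}
$$
Assume this for all indices below $n$. There is an interval $J\subset I$ with
$$
s_{n-1}\le2\int_J|G^{(n)}|. \tag{11}
$$
For $n=1$, take $J=I$. For $n\ge2$, take $J$ of length $4b_{n-1}$ containing a maximum point of $|G^{(n-1)}|$; such an interval fits in $I$ by (9). The mean of $G^{(n-1)}$ over $J$ has modulus at most $2s_{n-2}/|J|=s_{n-1}/2$, which gives (11). In particular $s_n>0$.

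If $n$ is tight, then (11) and (7) give $s_{n-1}\le K_n\ell w_ns_n^q$. Using $1/s_{n-1}=b_1\cdots b_{n-1}$ and (8), we get
$$
b_n^q\le K_n\ell w_n(b_1\cdots b_{n-1})^p\le K_nr_{n-1}\,\ell w_nP_{n-1}^p=(r_na_n)^q .
$$
If $n$ is not tight, then $n>N$ and $a_{n-1}=2a_n$. Now (11) gives
$$
b_n\le2|J|=8b_{n-1}\le16r_{n-1}a_n\le r_na_n .
$$
This proves (10).

Finally, bound $1/a_k$ by (10) and (8) for $k\le m$, and by (9) for $k>m$. Since $\sum_{k\le n}q^{-k}\le q^{-n}/p$, multiplying these bounds gives
$$
1/P_n\le s_{\min(n,m)}\exp(\delta q^{-n}/p^2).\qquad∎
$$

**End of the proof of (B).** Fix $\delta>0$, take $\eta$ from Lemma 3, and choose an integer $k\ge1/\eta$. Only finitely many $I_j$ meet $[-R_k,R_k]$. Choose $\lambda\in(0,\eta)$ smaller than all their lengths.

If $\ell_j<\lambda$, then $F=G$ and $\rho_0\le\eta\rho$ on $I_j$. Equality in (6) gives $c_j>0$ and
$$
\int_{I_j}|G^{(n)}|^p\le4^nw_n\int_{I_j}\rho_0\le\eta\,4^nw_n\,\ell_jc_j^p ,
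$$
so Lemma 3 applies to $I_j$.

If $\ell_j\ge\lambda$, then $c_j\le(\varepsilon/\lambda)^{1/p}$ by (6), and $P_n(\ell_j)\ge P_n(\lambda)$.

By Lemma 2, $|H^{(n)}|\le2^nc_j/P_n(\ell_j)$ on $I_j$. With $T_n=\max_{1\le i\le n}\|G^{(i)}\|_\infty$, the two cases give
$$
\|H^{(n)}\|_\infty\le2^n\max\left\{T_n\exp(\delta q^{-n}/p^2),\ \frac{(\varepsilon/\lambda)^{1/p}}{P_n(\lambda)}\right\}.
$$
Each $T_n$ is finite by (2) applied to $g$. Also $\limsup q^n\log T_n\le\theta$, because $\tau(G)\le\theta$ and $\theta\ge0$. Together with Lemma 1, this yields $\tau(H)\le\theta+\delta/p^2$.

The function $H$ does not depend on $\delta$, so $\tau(H)\le\theta$. This proves (5) and the theorem. ∎
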